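\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\hh{\mathbb{H}}
\def\rr{\mathbb{R}}
\def\p{\partial}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\def\vp{\varphi}
\def\ho{\mathring h}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Morse index of capillary hypersurfaces]{The Morse index of capillary hypersurfaces supported on a horosphere or an equidistant hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact immersed capillary hypersurface in $\hh^{n+1}$ supported on a horosphere is umbilical as soon as its unconstrained Morse index is at most one. In the free boundary case, index at most $n$ suffices when $4H^2\ge n(5n-1)$, and the support may also be an equidistant hypersurface. For equidistant supports and any contact angle, we show that stable capillary hypersurfaces are umbilical when $H=0$ and when $|H|$ is large. In a Euclidean ball we obtain the sharp bound $n+2$ for the index of a non-umbilical capillary hypersurface.
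\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of constant mean curvature $H$ is called stable if no volume-preserving variation decreases its area to second order. By Barbosa-do Carmo-Eschenburg \cite{BCE}, the closed stable hypersurfaces of a space form are the geodesic spheres. The eigenvalue estimates of Harrell-Loss \cite{HL} and El Soufi-Ilias \cite{EI} give the same conclusion when the Jacobi operator has only one negative eigenvalue. In the round sphere, Perdomo-Brasil \cite{PB} showed that the index of a non-umbilical hypersurface is bounded below in terms of the dimension.

A capillary hypersurface has constant mean curvature and meets a support $S$ at a constant angle $\theta\in(0,\pi)$. Stable ones were shown to be umbilical by Wang-Xia \cite{WX} when $S$ is a geodesic sphere, by Souam \cite{So} when $S$ is a Euclidean hyperplane, and by Guo-Wang-Xia \cite{GWX} when $S$ is a horosphere. Guo-Li-Xia \cite{GLX} extended the last two results to higher order mean curvatures. Tran-Zhou \cite{TZ} gave an index estimate in the Euclidean ball in terms of the signature of a matrix of curvature integrals, and Hong-Saturnino \cite{HS} gave topological estimates for surfaces.

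The remaining umbilical supports in $\hh^{n+1}$ are the equidistant hypersurfaces, among which we count the totally geodesic ones. For these the usual test functions are parametrized by a Lorentzian vector space, so taking a trace gives no sign. Ma-Ma-Yang \cite{MMY} point out this obstruction in the spacelike version of the problem. We know of no earlier classification for equidistant supports with a general contact angle.

Throughout, $M^n$ ($n\ge2$) is compact, connected, two-sided and immersed, with nonempty boundary. It is allowed to cross $S$. We write $\Ind(M)$ for the index of the second variation on all of $C^\infty(M)$. Stability imposes one linear constraint, and so does type-II stability (in which the wetting area is preserved). Each of them therefore implies $\Ind(M)\le1$.

Our first result replaces stability in \cite[Theorem 1.1]{GWX} by this weaker condition, with no restriction on $H$ or $\theta$.

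\begin{theorem}\label{t1}
A capillary hypersurface supported on a horosphere in $\hh^{n+1}$ with $\Ind(M)\le 1$ is umbilical.
\end{theorem}

In the setting of \cite{GWX}, where $M$ leaves its boundary into the horoball, umbilical capillary hypersurfaces are stable \cite[Theorem 1.1]{GWX}. Since \eqref{main} below shows that $\Ind(M)\ge1$ always, we obtain the following.

\begin{corollary}
In that setting, $M$ is umbilical if and only if it is stable, if and only if $\Ind(M)=1$.
\end{corollary}

In the free boundary case $\theta=\pi/2$ we obtain a gap that grows with the dimension.

\begin{theorem}\label{t2}
Let $M$ be a free boundary constant mean curvature hypersurface supported on a horosphere or an equidistant hypersurface in $\hh^{n+1}$. Assume $4H^2\ge n(5n-1)$, which holds if $|H|\ge\frac{\sqrt5}{2}n$. If $M$ is not umbilical, then $\Ind(M)\ge n+1$. In particular its index among volume-preserving variations is at least $n$.
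\end{theorem}

For equidistant supports and an arbitrary angle we prove the following.

\begin{theorem}\label{t3}
Let $M$ be a capillary hypersurface supported on an equidistant hypersurface of principal curvature $\kappa\in(-1,1)$.
\begin{itemize}
\item[(i)] If $H=0$ and $\Ind(M)\le1$, then $M$ is totally geodesic. This applies when $M$ is stable or type-II stable.
\item[(ii)] There is $H_0=H_0(n,\theta,\kappa)$ such that $M$ is umbilical if it is stable and $|H|\ge H_0$.
\end{itemize}
\end{theorem}

Part (i) extends \cite[Theorem 1.2]{GWX} to equidistant supports. In a Euclidean ball the method gives the optimal statement.

\begin{theorem}\label{t4}
A non-umbilical capillary hypersurface supported on the unit sphere of $\rr^{n+1}$ has $\Ind(M)\ge n+2$, for every $H$ and $\theta$.
\end{theorem}

This is sharp in each dimension: by \cite{TZ}, the round cylinders in the ball have index $n+2$ for an interval of radii. For free boundary minimal hypersurfaces, bounds of this kind go back to Fraser-Schoen \cite{FS} and Devyver \cite{De}.

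In $\hh^{n+1}$ one would like to have the bound $n+2$ on a horosphere, and Theorem \ref{t3}(ii) for every $H$. We prove neither statement. The intermediate mean curvatures remain open for equidistant supports.

Let us describe the proofs. The Minkowski test function $\vp$ and the auxiliary function used for Theorem \ref{t1} come from \cite{WX,GWX}; see \cite{CP,MMY} for Minkowski formulas on other supports. We show that the cancellation of boundary terms found in \cite{GWX} holds on a whole plane of test functions. For Theorem \ref{t2} we multiply the static potentials by the square root of a component of the conformal Gauss map. For Theorems \ref{t3}(i) and \ref{t4} we give up the Robin boundary condition, as in \cite{FS}, and choose a real or complex coefficient that removes the curvature from the boundary terms. For Theorem \ref{t3}(ii) we show that stability concentrates the traceless second fundamental form near one point, and that point selects the test function.

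The paper is organized as follows. Section \ref{s2} fixes notation and Section \ref{s3} collects the formulae we need. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s4}, Theorem \ref{t3} in Section \ref{s5}, and Theorem \ref{t4} in Section \ref{s6}.

\section{Capillary hypersurfaces supported on an umbilical hypersurface}\label{s2}

Let $S$ be umbilical with unit normal $\bar N$, so that $\bar\n_e\bar N=\kappa e$ for $e\in TS$. Let $\nu$ be the unit normal of $M$, $\mu$ the outward conormal of $\p M$ in $M$, and $\bar\nu$ the unit normal of $\p M$ in $S$. With $s=\sin\theta$ and $c=\cos\theta$,
\begin{equation}\label{frame}
\mu=s\bar N+c\bar\nu,\qquad \nu=-c\bar N+s\bar\nu .
\end{equation}
We put $h=\bar\n\nu$, $H=\operatorname{tr}h$, $m=H/n$ and $\ho=h-mg$, and identify symmetric tensors with endomorphisms. The Codazzi equation gives $\dv\ho=0$. A subscript $\nu,\mu,\bar\nu$ or $\bar N$ denotes a derivative when attached to a function, and a component when attached to a vector field.

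Since $S$ is umbilical and $\theta$ is constant, $\mu$ is a principal direction of $M$. If $\hat H$ is the mean curvature of $\p M$ in $S$, then \eqref{frame} gives $h_{\mu\mu}=H-s\hat H+(n-1)c\kappa$.

In $\hh^{n+1}$ the second variation of the capillary energy is (see \cite{RS,GWX})
\begin{equation}\label{green}
Q(f_1,f_2)=-\int_M f_1Jf_2+\int_{\p M}f_1\,\cR f_2,
\end{equation}
where
\[
J=\Delta+|h|^2-n,\qquad \cR f=f_\mu-\frac{\kappa+c\,h_{\mu\mu}}{s}f .
\]
The form $Q$ is symmetric, and we write $Q(f)=Q(f,f)$. The hypersurface is stable if $Q(f)\ge0$ whenever $\int_Mf=0$. Integration by parts gives
\begin{equation}\label{prod}
Q(\eta f)=\int_M\big(f^2|\n\eta|^2-\eta^2fJf\big)\qquad\text{if }\cR f=0 .
\end{equation}
Replacing $(\nu,\bar\nu,\theta)$ by $(-\nu,-\bar\nu,\pi-\theta)$ changes the sign of $H$ and preserves $Q$. So we assume $m\ge0$.

We use the hyperboloid model $\hh^{n+1}\subset\rr^{n+1,1}$. For a vector $a$ let $V_a=\<x,a\>$. Then
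\begin{equation}\label{static}
\bar\n^2V_a=V_a\bar g,\qquad \<\bar\n V_a,\bar\n V_{a'}\>=V_aV_{a'}+\<a,a'\> .
\end{equation}
Call $a$ \emph{positive} if it is timelike or null and $V_a>0$. In that case $|\bar\n V_a|\le V_a$.

Let $|\kappa|\le1$. Then $S$ is a horosphere if $|\kappa|=1$ and an equidistant hypersurface otherwise. The vector $b=\bar N-\kappa x$ is constant along $S$. Put $W=V_b$ and $\beta=\<b,b\>=1-\kappa^2$. Along $S$ we have
\[
W=\kappa,\qquad W_{\bar N}=1,\qquad (V_a)_{\bar N}=\kappa V_a\quad\text{for }a\in b^\perp .
\]

Fix $b'$ with $\<b,b'\>=1$, taking $b'=b/\beta$ when $\beta>0$. To each $a\in b^\perp$ we associate
\[
V=V_a,\qquad Y=V\bar\n V_{b'}-V_{b'}\bar\n V,\qquad X=\bar\n V-\kappa Y .
\]
The field $Y$ is Killing, with $Y_{\bar N}=V$ on $S$. The field $X$ is conformal with $\frac12\mathcal L_X\bar g=V\bar g$, and it is tangent to $S$. On $M$ we define
\[
y=Y_\nu,\qquad w=X_\nu=V_\nu-\kappa y,\qquad \psi=mV-V_\nu,\qquad \vp=V+cy-mw .
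\]
All of these depend linearly on $a$.

\section{Key formulae for capillary hypersurfaces}\label{s3}

\begin{prop}\label{p1}
On $M$ we have
\begin{gather*}
\Delta V=n(V-mV_\nu),\qquad \n V_\nu=h(\n V),\qquad \n\psi=-\ho(\n V),\qquad \Delta\psi=|\ho|^2V_\nu,\\
JV=|\ho|^2V+nm\psi,\qquad Jy=0,\qquad Jw=JV_\nu=n\psi,\qquad J\vp=|\ho|^2V .
\end{gather*}
\end{prop}

\begin{proof}
Use $\Delta x=nx-H\nu$ and $\Delta\nu=Hx-|h|^2\nu$, together with the fact that the normal component of a Killing field lies in the kernel of $J$.
\end{proof}

For a function $\rho$ on $S$, define along $\p M$
\begin{equation}\label{B}
\cB\rho=\frac{h_{\mu\mu}+c\kappa}{s}\rho-\rho_{\bar\nu}=(nk-\hat H)\rho-\rho_{\bar\nu},\qquad k:=\frac{m+c\kappa}{s}.
\end{equation}

\begin{prop}\label{p2}
Every conformal Killing field $Z$ satisfies $\cR Z_\nu=\cB(Z_{\bar N})$. Moreover
\[
\cR V=-c\,\cB V,\qquad \cR y=\cB V,\qquad \cR w=\cR\vp=0 .
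\]
\end{prop}

\begin{proof}
The endomorphism $\bar\n Z$ is a multiple of the identity plus a skew part, and $\mu\wedge\nu=\bar N\wedge\bar\nu$. Hence
\begin{equation}\label{skew}
\<\bar\n_\nu Z,\mu\>=-\<\bar\n_\mu Z,\nu\>=\<\bar\n_{\bar\nu}Z,\bar N\>=\p_{\bar\nu}(Z_{\bar N})-\kappa Z_{\bar\nu}.
\end{equation}
Now $\p_\mu(Z_\nu)=\<\bar\n_\mu Z,\nu\>+h_{\mu\mu}Z_\mu$. Expanding $Z_\mu$ and $Z_\nu$ by \eqref{frame}, the terms in $Z_{\bar\nu}$ cancel in $\cR Z_\nu$, and $\cB(Z_{\bar N})$ remains. This gives $\cR y$ and $\cR w$. The formula for $\cR V$ follows from $V_\mu=s\kappa V+cV_{\bar\nu}$.
\end{proof}

The next proposition contains the Minkowski type formulas.

\begin{prop}\label{p3}
For every $a\in b^\perp$,
\[
\int_M\vp=0,\qquad \int_{\p M}\vp=0,\qquad \int_M|\ho|^2w=0 .
\]
\end{prop}

\begin{proof}
Write $Y=Lx$ with $L$ a skew endomorphism of $\rr^{n+1,1}$. The field $\bar\n_\nu Y=L\nu-yx$ is tangent to $M$, and its covariant derivative along $e$ is $(Lh(e))^T-ye$. So $\dv(\bar\n_\nu Y)=-ny$ and $\dv\ho(\bar\n_\nu Y)=0$. By \eqref{skew}, its conormal component is $X_{\bar\nu}$. Also, for any conformal Killing field $Z$,
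\begin{equation}\label{conf}
\dv\ho(Z^T)=-|\ho|^2Z_\nu .
\end{equation}

The field $\xi=X^T-c\bar\n_\nu Y$ therefore satisfies $\xi_\mu=0$, $\dv\xi=n\vp$ and $\dv\ho(\xi)=-|\ho|^2w$. Since $\mu$ is principal, this proves the first and third identities. The field $Y^T-m\bar\n_\nu Y$ is divergence-free, with conormal component $sV+cY_{\bar\nu}-mX_{\bar\nu}=\vp/s$. This proves the second.
\end{proof}

\section{The index of capillary hypersurfaces supported on a horosphere}\label{s4}

Let $|\kappa|=1$ and take $a=\kappa b$, a positive null vector. Then $V=1$ on $S$, and along $\p M$
\[
V_{\bar\nu}=0,\qquad V_\mu=s\kappa,\qquad V_\nu=-c\kappa,\qquad Y_{\bar\nu}=-\kappa X_{\bar\nu}.
\]

\begin{prop}\label{p4}
For $\alpha,t\in\rr$ put $A=\alpha\ho+tg$. Then
\begin{equation}\label{main}
Q(\alpha\vp+tw)=-\int_M\big(|A|^2|\n V|^2+|A(\n V)|^2\big).
\end{equation}
\end{prop}

\begin{proof}
Set $\tau=\alpha m-t$ and $\gamma=\alpha c+\kappa\tau$. Then $A=\alpha h-\tau g$ and
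\[
f:=\alpha\vp+tw=f_0+\gamma y,\qquad\text{where } f_0=\alpha V-\tau V_\nu .
\]
Introduce the auxiliary function $\Phi=\alpha V_\nu-\tau V$. By Proposition \ref{p1}, $\n\Phi=A(\n V)$ and
\[
Jf=\alpha|\ho|^2V+nt(mV-V_\nu),\qquad \Delta\Phi=-\alpha|\ho|^2V_\nu+nt(V-mV_\nu).
\]
Consequently
\[
f_0Jf+\Phi\Delta\Phi=(\alpha^2|\ho|^2+nt^2)(V^2-V_\nu^2)=|A|^2|\n V|^2,
\]
where the last step uses $\<a,a\>=0$. On $\p M$ we have $\Phi=-\kappa\gamma$ and $\Phi_\mu=s\kappa A_{\mu\mu}$. Thus
\begin{equation}\label{h1}
\int_Mf_0Jf=\int_M\big(|A|^2|\n V|^2+|A(\n V)|^2\big)+\gamma s\int_{\p M}A_{\mu\mu}.
\end{equation}

It remains to compute $\int_MyJf$. On $\p M$ we have $\vp=s^2(1-kX_{\bar\nu})$, so Proposition \ref{p3} gives $k\int_{\p M}X_{\bar\nu}=|\p M|$. Integrating the tangential divergence of $X$ over $\p M$ gives $\int_{\p M}\hat HX_{\bar\nu}=(n-1)|\p M|$. By \eqref{B},
\[
\int_{\p M}X_{\bar\nu}\,\cB V=|\p M| .
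\]
We also have $\cR f=0$, and $f=\alpha s^2-s\kappa\gamma X_{\bar\nu}$ on $\p M$. The symmetry of $Q(f,y)$ now yields
\begin{align*}
\int_MyJf=-\int_{\p M}f\,\cB V&=-\alpha s\int_{\p M}(h_{\mu\mu}+c\kappa)+s\kappa\gamma|\p M|\\
&=-s\int_{\p M}A_{\mu\mu}.
\end{align*}
Add $\gamma$ times this identity to \eqref{h1}. The boundary terms cancel, and $Q(f)=-\int_MfJf$ gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $t\ne0$, then \eqref{main} is negative, because $|A|^2\ge nt^2$ and $V_\mu\neq0$.

Suppose \eqref{main} vanishes for $t=0$ and some $\alpha\ne0$. Then $\ho=0$ on $\{\n V\ne0\}$. On the interior of $\{\n V=0\}$ the hypersurface lies locally in a horosphere, so $\ho=0$ there too. The union of these two open sets is dense, so $M$ is umbilical.

Hence, if $M$ is not umbilical, \eqref{main} is negative definite in $(\alpha,t)$, and $\Ind(M)\ge2$.
\end{proof}

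\begin{proof}[Proof of Theorem \ref{t2}]
Now $|\kappa|\le1$, $c=0$ and $m^2-1\ge\frac{n-1}{4n}$. Fix a positive $a_0\in b^\perp$, with associated functions $V_0$ and $\psi_0$. Since $m>1$, we have $\psi_0>0$. For $a\in b^\perp$ we use the test function $\sqrt{\psi_0}\,V$. As $\cR V=0$, formula \eqref{prod} gives
\begin{equation}\label{g1}
Q(\sqrt{\psi_0}\,V)=\int_MV^2\Big(\frac{|\n\psi_0|^2}{4\psi_0}-\psi_0|\ho|^2\Big)-nm\int_M\psi_0V\psi .
\end{equation}

The Killing field $V_0\bar\n V-V\bar\n V_0$ is tangent to $S$. Its normal component $j=\psi_0V-V_0\psi$ therefore satisfies $Jj=0$ and $\cR j=0$. Hence $0=Q(w,j)=-n\int_M\psi j$, that is,
\[
\int_M\psi_0V\psi=\int_MV_0\psi^2 .
\]

Next, $|\n V_0|^2\le V_0^2-(V_0)_\nu^2$ by \eqref{static}, and
\[
\psi_0^2-(m^2-1)\big(V_0^2-(V_0)_\nu^2\big)=\big(V_0-m(V_0)_\nu\big)^2\ge0 .
\]
Since $\ho$ is traceless, it follows that
\[
|\n\psi_0|^2\le\frac{n-1}{n}|\ho|^2|\n V_0|^2\le\frac{n-1}{n(m^2-1)}|\ho|^2\psi_0^2\le4|\ho|^2\psi_0^2 .
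\]
So \eqref{g1} gives
\[
Q(\sqrt{\psi_0}\,V)\le-nm\int_MV_0\psi^2 .
\]

Suppose $M$ is not umbilical and $a\neq0$. If $\psi\equiv0$, then $0=\Delta\psi=m|\ho|^2V$, so $V$ vanishes on the nonempty open set $\{\ho\ne0\}$. This is impossible, because the zero set of $V$ in $\hh^{n+1}$ is empty or totally geodesic. Thus $a\mapsto Q(\sqrt{\psi_0}\,V_a)$ is negative definite on the $(n+1)$-dimensional space $b^\perp$.
\end{proof}

\section{Uniqueness for capillary hypersurfaces supported on an equidistant hypersurface}\label{s5}

In this section $\beta>0$. So $b^\perp$ has signature $(n,1)$ and $\beta Y=V\bar\n W-W\bar\n V$.

\begin{proof}[Proof of Theorem \ref{t3}(i)]
Assume $m=0$ and $h\not\equiv0$. We have $\Delta W=nW$ in $M$, with $W=\kappa$ and $W_\mu=s$ on $\p M$. If $\kappa\le0$, the maximum principle would give $W\le0$, contradicting $n\int_MW=s|\p M|$. So $\kappa>0$, and then $W>0$ on $M$.

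Let $\gamma=c/(1+s)$, which solves $2\gamma=c(1+\gamma^2)$, and put $f_a=V+\gamma y$. On $\p M$ we have $y=-cV-s\kappa V_{\bar\nu}/\beta$. Write
\[
B_1=\int_{\p M}V\,\cB V,\qquad B_2(a)=\int_{\p M}V_{\bar\nu}\,\cB V .
\]
Propositions \ref{p1} and \ref{p2} give
\[
Q(V)=-\int_M|h|^2V^2-cB_1,\qquad Q(V,y)=B_1,\qquad Q(y)=-cB_1-\frac{s\kappa}{\beta}B_2(a).
\]
By the choice of $\gamma$, the term $B_1$ drops out:
\begin{equation}\label{m1}
Q(f_a)=-\int_M|h|^2V^2-\frac{\gamma^2s\kappa}{\beta}B_2(a).
\end{equation}

On $S$ the Hessian of $V$ is $\beta V\bar g$, and $|\n^SV|^2=\beta V^2+\<a,a\>$. Integrating the tangential divergence of $V\n^SV$ over $\p M$ gives
\[
\int_{\p M}\big(\hat HVV_{\bar\nu}+V_{\bar\nu}^2\big)=\int_{\p M}\big(n\beta V^2+\<a,a\>\big).
\]
With \eqref{B} this shows
\[
B_2(a)=nP(a)-\<a,a\>|\p M|,\qquad P(a):=\int_{\p M}\big(kVV_{\bar\nu}-\beta V^2\big).
\]
Since $\Delta V=nV$ and $\Delta W=nW$, the field $V\n V-V^2\n W/W$ has divergence $W^2|\n(V/W)|^2$. As $k=c\kappa/s$, its conormal component is $\frac s\kappa(kVV_{\bar\nu}-\beta V^2)$. Hence $P(a)\ge0$ for all $a$.

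It follows from \eqref{m1} that $Q(f_a)<0$ for every nonzero timelike or null $a$. So $Q(f_a)$ attains a maximum on the unit timelike vectors of $b^\perp$, say at $e_0$. Complete $e_0$ to an orthonormal basis $e_0,\dots,e_n$ of $b^\perp$. By maximality, $Q(f_{e_0},f_{e_i})=0$ for $i\ge1$.

On $S$ the function $\sum_{i\ge1}V_{e_i}^2-V_{e_0}^2$ equals the constant $-1/\beta$. Therefore $\sum_{i\ge1}P(e_i)=P(e_0)+|\p M|$, and so $\sum_{i\ge1}B_2(e_i)=nP(e_0)\ge0$. By \eqref{m1},
\[
\sum_{i\ge1}Q(f_{e_i})\le-\int_M|h|^2\sum_{i\ge1}V_{e_i}^2<0 .
\]
The last inequality is strict because the common zero set of $V_{e_1},\dots,V_{e_n}$ is a geodesic and $n\ge2$. Thus $Q$ is negative definite on the span of $f_{e_0}$ and some $f_{e_i}$, and $\Ind(M)\ge2$.
\end{proof}

For part (ii), $C$ denotes constants depending only on $n,\theta,\kappa$, and $m\ge2$ is large in terms of these. For a positive $a\in b^\perp$ put
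\[
u=V+c(y+\kappa w)=\vp+(m+c\kappa)w .
\]
Here $y+\kappa w$ is the normal component of $V\bar\n W-(W-\kappa)\bar\n V$. By \eqref{static}, this field has squared length $V^2+(W-\kappa)^2\<a,a\>\le V^2$. Also $\psi\ge(m-1)V$. Hence
\begin{equation}\label{u}
(1-|c|)V\le u\le2V,\qquad \cR u=0,\qquad Ju\ge\big(|\ho|^2+n(m-1)^2\big)V .
\end{equation}
In the same way, both $|\beta Y|^2$ and $|dV\wedge dW|^2$ are at most $\beta V^2$. So on $\hh^{n+1}$
\begin{equation}\label{XY}
|X|+|Y|+|\bar\n X|+|\bar\n Y|\le CV .
\end{equation}

\begin{prop}\label{p5}
Let $M$ be stable and put $\cD=\int_M|\ho|^2$. There is a point $p\in\hh^{n+1}$ such that $r=\operatorname{dist}(x,p)$ satisfies
\begin{equation}\label{c1}
\int_M|\ho|^2\sinh^2r\le Cm^{-2}\cD,\qquad \int_M|\ho|^2\sinh r\le Cm^{-1}\cD .
\end{equation}
Moreover, for $\epsilon\in(0,1]$ and $m\ge16/\epsilon$, the set $T=\{r\ge\epsilon/4\}\subset M$ satisfies
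\begin{equation}\label{c2}
\int_T(|\ho|^2+m^2)e^{2r}\le C_\epsilon m^{-2}\cD .
\end{equation}
\end{prop}

\begin{proof}
Fix any positive $a\in b^\perp$ and let $F=u/V$. Apply \eqref{prod} with $f=u$ and $\eta=\phi/V$, and use \eqref{u} and $|\n V|\le V$. For any function $\phi$ this gives
\[
Q(F\phi)\le8\int_M(|\n\phi|^2+\phi^2)-(1-|c|)\int_M\big(|\ho|^2+n(m-1)^2\big)\phi^2 .
\]
For large $m$, stability therefore implies
\begin{equation}\label{poin}
\int_M(|\ho|^2+m^2)\phi^2\le C\int_M|\n\phi|^2\qquad\text{whenever }\int_MF\phi=0 .
\end{equation}

Consider the map $o=(mx-\nu)/\sqrt{m^2-1}$ from $M$ to $\hh^{n+1}$, which gives the center of the mean curvature sphere. It satisfies $do=-\ho/\sqrt{m^2-1}$ and $\operatorname{dist}(o,x)\le2/m$. Let $p\in\hh^{n+1}$ be proportional to $\int_MFo$, and put $\varrho=\operatorname{dist}(o,p)$. Apply \eqref{poin} to the $n+1$ coordinates of $o$ in $p^\perp$ and add:
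\[
\int_M(|\ho|^2+m^2)\sinh^2\varrho\le Cm^{-2}\int_M|\ho|^2(1+\sinh^2\varrho).
\]
For large $m$ the last term is absorbed, so the left side is at most $Cm^{-2}\cD$.

Since $|r-\varrho|\le2/m$, we have $\sinh r\le C(\sinh\varrho+1/m)$. This and the Cauchy-Schwarz inequality give \eqref{c1}. On $T$ we have $\varrho\ge\epsilon/8$, so $e^{2r}\le C_\epsilon\sinh^2\varrho$. This gives \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Take $p$ from Proposition \ref{p5}. Choose the positive timelike $a\in b^\perp$ with $p\in\operatorname{span}(a,b)$ and $V(p)=1$. Then $e^{-r}\le V\le e^r$. By \eqref{c1},
\begin{equation}\label{low}
\int_M|\ho|^2V^2\ge(1-C/m)\cD .
\end{equation}
Since $\int_M\vp=0$, stability gives
\[
I:=\int_M|\ho|^2V\vp=-Q(\vp)\le0 .
\]
We show that $I\ge\cD/C$ for large $m$, which forces $\cD=0$. Let $\delta=\operatorname{dist}(p,S)$.

\emph{Case 1: $p$ is close to $S$.} Suppose $\delta\le1$. The geodesic $\hh^{n+1}\cap\operatorname{span}(a,b)$ passes through $p$ and meets $S$ orthogonally at a point $p_0$, at distance $\delta$ from $p$. At $p_0$ the field $X$ is tangent both to this geodesic and to $S$, so $X(p_0)=0$. By \eqref{XY}, $|w|\le C(\delta+\sinh r)$. Also $|V-1|\le2\sinh r$. Using $\int_M|\ho|^2w=0$, then \eqref{u}, \eqref{c1} and \eqref{low}, we get
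\begin{align*}
I&=\int_M|\ho|^2Vu-(m+c\kappa)\int_M|\ho|^2(V-1)w\\
&\ge(1-|c|-C\delta-C/m)\cD .
\end{align*}
Fix $\epsilon\in(0,1]$ with $C\epsilon\le(1-|c|)/2$. The claim then holds if $\delta\le\epsilon$. From now on the constants may depend on this $\epsilon$.

\emph{Case 2: $\delta>\epsilon$.} Let $\chi$ be a cutoff function of $r$, equal to $1$ for $r\le\epsilon/4$ and to $0$ for $r\ge\epsilon/2$. It vanishes near $\p M$, and $1-\chi$ and $\n\chi$ are supported in $T$.

Write $\vp=V+Z_\nu$ with $Z=cY-mX$. Let $K$ be the Killing field with $K(p)=Z(p)$ and $\bar\n K(p)=0$, and put $Z'=Z-K$. By \eqref{XY}, on $\{r\le1\}$ we have
\[
|Z'|\le Cmr,\qquad |\vp|+|K_\nu|\le Cm,\qquad |\n\vp|+|\n K_\nu|\le Cm(|\ho|+m).
\]
We split $\int_M|\ho|^2VZ_\nu$ into four terms. By \eqref{c2} and \eqref{c1},
\begin{align*}
\Big|\int_M(1-\chi)|\ho|^2VZ_\nu\Big|&\le Cm\int_T|\ho|^2e^{2r}\le Cm^{-1}\cD,\\
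\Big|\int_M\chi|\ho|^2(V-1)Z'_\nu\Big|&\le Cm\int_M|\ho|^2r^2\le Cm^{-1}\cD .
\end{align*}
By \eqref{conf} and \eqref{c2},
\[
\Big|\int_M\chi|\ho|^2Z'_\nu\Big|=\Big|\int_M\ho(\n\chi,Z'^T)\Big|\le Cm\int_T|\ho|\le Cm^{-2}\cD .
\]
Finally, $J\vp=|\ho|^2V$ and $JK_\nu=0$ give $|\ho|^2VK_\nu=\dv(K_\nu\n\vp-\vp\n K_\nu)$. So
\[
\Big|\int_M\chi|\ho|^2VK_\nu\Big|\le Cm^2\int_T(|\ho|+m)\le Cm\int_T(|\ho|^2+m^2)\le Cm^{-1}\cD .
\]
Together with \eqref{low}, these estimates give $I\ge(1-C/m)\cD$.
\end{proof}

\section{The sharp index bound in a Euclidean ball}\label{s6}

Now $S$ is the unit sphere of $\rr^{n+1}$, with $\bar N=x$ and $\kappa=1$. (The case $\bar N=-x$ is treated at the end.) The form $Q$ is given by \eqref{green} with $J=\Delta+|h|^2$. Formulas \eqref{B} and \eqref{skew} remain valid, as does the first assertion of Proposition \ref{p2}.

We extend $Q$ to complex functions as a Hermitian form, conjugate-linear in the first argument. This does not change its index. A star denotes complex conjugation. For $a\in\mathbb C^{n+1}$ and $\alpha\in\mathbb C$, put
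\[
v=\<x,a\>,\qquad V=v+\alpha,\qquad z=\<a+\alpha x,\nu\>,\qquad \psi=mV-V_\nu .
\]

\begin{prop}\label{p6}
We have
\[
Q(V+e^{i\theta}z)=-\int_M\big(|\ho|^2|V|^2+n|\psi+e^{i\theta}\alpha|^2\big).
\]
\end{prop}

\begin{proof}
In $M$ we have $JV=|\ho|^2V+nm\psi$ and $Jz=nm\alpha$. Along $\p M$,
\[
\cR V=-c\,\cB V-s\alpha,\qquad \cR z=\cB V,\qquad z=-cV+sV_{\bar\nu}.
\]
Put $\ell=\int_{\p M}V_{\bar\nu}$ and $\Theta=\int_{\p M}V^*\cB V$. The divergence theorem for the fields $\<x,\nu\>a-V_\nu x$ and $(a+\alpha x)^T$ gives
\begin{equation}\label{e1}
n\int_MV_\nu=\ell,\qquad nm\int_Mz=n\alpha|M|-s\int_{\p M}V-c\ell .
\end{equation}
Taking $\alpha=0$ shows $\int_{\p M}v=-k\ell$. Since $\int_{\p M}\hat HV_{\bar\nu}=-(n-1)\int_{\p M}v$, we get
\begin{equation}\label{e2}
s\int_{\p M}V_{\bar\nu}\,\cB1=sk\ell=(m+c)\ell .
\end{equation}

For a rotation field $K$, the tangent field $\bar\n_\nu K$ is divergence-free. By \eqref{skew} its conormal component is $-K_{\bar\nu}$, so $\int_{\p M}K_{\bar\nu}=0$. Taking $K=v^*a-va^*$ shows that $\int_{\p M}v^*v_{\bar\nu}$ is real. Therefore
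\begin{equation}\label{e3}
\im\Theta=-\im\int_{\p M}V^*V_{\bar\nu}=\im(\alpha\ell^*).
\end{equation}

Let $w$ be the normal component of the conformal field $vx-\frac12(1+|x|^2)a$, which is tangent to $S$. Then $Jw=n(mv-V_\nu)$ and $\cR w=0$, and $w=-sV_{\bar\nu}$ on $\p M$. Also $JV_\nu=0$ and $\cR V_\nu=\cB v$. Computing $Q(w,V_\nu)$ in two ways gives
\[
s\int_{\p M}V_{\bar\nu}^*\,\cB v=n\int_M(mv-V_\nu)^*V_\nu .
\]
With \eqref{e1} and \eqref{e2} this becomes
\begin{equation}\label{e4}
s\re\int_{\p M}V_{\bar\nu}^*\,\cB V=n\re\int_M\psi^*V_\nu+c\re(\alpha\ell^*).
\end{equation}

Now \eqref{green} gives
\begin{align*}
Q(V)&=-\int_M|\ho|^2|V|^2-\re\Big(nm\int_MV^*\psi+c\Theta+s\alpha\int_{\p M}V^*\Big),\\
Q(z)&=\re\Big(-nm\alpha\int_Mz^*-c\Theta+s\int_{\p M}V_{\bar\nu}^*\,\cB V\Big),\\
Q(V,z)&=-nm\alpha\int_MV^*+\Theta .
\end{align*}
By \eqref{e1} and \eqref{e4},
\[
Q(V)+Q(z)=-\int_M\big(|\ho|^2|V|^2+n|\psi|^2+n|\alpha|^2\big)-2c\re\Theta+2c\re(\alpha\ell^*).
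\]
By \eqref{e3},
\[
2\re\big(e^{i\theta}Q(V,z)\big)=-2nm\re\Big(e^{i\theta}\alpha\int_MV^*\Big)+2c\re\Theta-2s\im(\alpha\ell^*).
\]
Add the last two identities and use $\ell=n\int_MV_\nu$. The terms outside the first integral combine to $-2n\re\big(e^{i\theta}\alpha\int_M\psi^*\big)$, which completes the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
If $M$ is not umbilical, no nonzero affine function can vanish on the open set $\{\ho\ne0\}$. By Proposition \ref{p6}, $Q(V+e^{i\theta}z)$ is then negative definite in $(a,\alpha)\in\mathbb C^{n+2}$. Hence $\Ind(M)\ge n+2$.

If $\bar N=-x$ and $\kappa=-1$, replace $(\bar N,\bar\nu,\kappa,\theta)$ by $(-\bar N,-\bar\nu,-\kappa,\theta+\pi)$. This preserves \eqref{frame} and $Q$. The proof of Proposition \ref{p6} uses only $s\ne0$, so it applies unchanged.
\end{proof}

\end{document}
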